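\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Interference neutralization with unequal link strengths: Logarithmically many hops achieve the cut-set bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A layered Gaussian network with several sources and destinations is studied in terms of its generalized degrees of freedom (GDoF). Each layer has at most $K$ single-antenna nodes, and each source has an independent message for each destination. The SNR of every link is of order $P^{n_{ij}}$, where the exponents $n_{ij}\in\{1,\ldots,n\}$ are arbitrary. For equal exponents, two hops are known to suffice for $K$ unicast sessions to reach the cut-set bound. Here, the GDoF region is characterized for unequal exponents whenever there are at least $2\lceil 2n^2\ln(nK)\rceil$ hops: for almost all channel gains, it equals the cut-set region. A genie-aided upper bound shows that the cut-set region can fail to be achievable with $(n-2-o(1))\ln K$ hops. Hence, for every fixed $n\ge3$, the number of hops which guarantees the tightness of the cut-set bound is $\Theta(\log K)$. The transmission scheme is designed in a deterministic model with programmable coefficients and is then transferred to the Gaussian network.
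\end{abstract}

\section{Introduction}
When several flows share a multi-hop wireless network, each relay observes a mixture of all of them. For a single flow, the cut-set bound is achievable within a constant gap for all channel gains \cite{ADT}. For several flows, the mixture has to be undone before it reaches the destinations, although no relay knows more than its own observation. This paper determines how many relay layers are needed to do this without any loss with respect to the cut-set bound at high SNR.

Most known results concern the degrees of freedom (DoF), which treat all links as equally strong. Relay amplification factors were used to shape the end-to-end channel in \cite{BZG,RW}. In \cite{JCJ}, $K$ DoF were achieved over $K$ hops under isotropic fading. Aligned interference neutralization achieves two DoF in the $2\times2\times2$ network \cite{Gou}, and aligned network diagonalization achieves $K$ DoF in the $K\times K\times K$ network \cite{SA}. Networks with missing links or rank-deficient channels were studied in \cite{SA2,SA3,SKJ}.

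Much less is known for links of different strengths, which are captured by the generalized degrees of freedom (GDoF) \cite{ETW}. The two-user ZS and ZZ networks were solved within a constant gap in \cite{Mohajer}. The sum-GDoF of the symmetric two-user multi-hop network was studied in \cite{WJ} under finite precision channel knowledge. It is also noted there that, with perfect channel knowledge, the symmetric $2\times2\times2$ network meets the cut-set bound. To our knowledge, no GDoF characterization has been published for $K$ users with general link strengths, for any number of relay layers.

In this work, we settle this problem for all fully connected layered networks with rational strength exponents whose depth exceeds a threshold logarithmic in $K$. No symmetry is assumed, and different hops may have unrelated strengths. We also show that the logarithmic order cannot be improved.

The scheme of \cite{SA} makes the first hop look like the inverse of the second. With unequal strengths this is no longer possible in general, since the inverse of one hop need not have the strengths of any other hop. We therefore spread the neutralization over many hops. First, we consider a deterministic model whose channel coefficients can be chosen freely. We show that each of its hops can approximate a routing of the data streams, together with an arbitrary coupling from the highest transmit levels to the lowest receive levels. Under random routing, every two streams are coupled within $O(\log K)$ hops, and this gives control over the entire end-to-end matrix. Then we show that the Gaussian network can emulate the resulting solution.

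The last step builds on real interference alignment \cite{Motahari}, in the form used for compute-and-forward \cite{NG} in \cite{NW}, and on the substitution of new values for the channel gains introduced in \cite{SA}. Alignment on several power levels has been used for single-hop networks, e.g., in \cite{Chen}.

The paper proceeds as follows. Section \ref{sec:model} introduces the models, and Section \ref{sec:main} states the results. Upper bounds are given in Section \ref{sec:ub}. The scheme for the deterministic model is presented in Section \ref{sec:pd} and is extended to the Gaussian network in Section \ref{sec:gauss}.

\emph{Notation}: We write $\log$ for the binary and $\ln$ for the natural logarithm. The field with $p$ elements is $\mathbb F_p$. Algebraic independence is over $\Q$, and ``almost all'' refers to Lebesgue measure. For a Laurent polynomial $\psi$ in $t$, $[\psi]_-$ is the sum of its terms with negative powers of $t$.

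\section{System Model}
\label{sec:model}
The network consists of layers $V_0,\ldots,V_L$ with at most $K$ nodes each, where $K\ge2$. The nodes in $V_0$ are the sources, those in $V_L$ are the destinations, and all others are causal full-duplex relays. In every channel use, node $i\in V_l$ receives over hop $l$ the signal
\begin{align}
Y_i=\sum_{j\in V_{l-1}}h_{ij}\sqrt{P^{n_{ij}}}\,X_j+Z_i .
\end{align}
The inputs $X_j$ are real and have average power at most one. The noises $Z_i\sim\mathcal N(0,1)$ are independent across nodes and time. The real gains $h_{ij}$ are constant and known everywhere. The exponents $n_{ij}$ belong to $\{1,\ldots,n\}$, where $n\ge2$. Arbitrary positive rational exponents can be brought to this form by replacing $P$ with a power of $P$.

Source $j$ has an independent uniform message $W_{ij}$ of rate $R_{ij}$ for destination $i$. A rate tuple is achievable if all messages can be decoded with vanishing error probability as the block length grows. The GDoF region $\D$ is the closure of the set of nonnegative tuples $d=(d_{ij})$ for which there are achievable rates with
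\begin{align}
\liminf_{P\to\infty}\frac{R_{ij}(P)}{\frac12\log P}\ge d_{ij}\quad\text{for all } i,j.
\end{align}
The $K$-unicast network is the special case with $K$ sources, $K$ destinations, and only the messages $W_{jj}$. We write $d(A,B)=\sum_{j\in A,\,i\in B}d_{ij}$.

For $A\subseteq V_{l-1}$ and $B\subseteq V_l$, let $\mu(A,B)$ be the largest weight of a matching between $A$ and $B$ under the weights $n_{ij}$. A cut is a sequence $\Omega=(\Omega_0,\ldots,\Omega_L)$ with $\Omega_l\subseteq V_l$, and its value is
\begin{align}
\mu(\Omega)=\sum_{l=1}^L\mu(\Omega_{l-1},V_l\setminus\Omega_l).
\end{align}
The cut-set region is
\begin{align}
\D_{\rm cs}=\{d\ge0:\ d(\Omega_0,V_L\setminus\Omega_L)\le\mu(\Omega)\text{ for all }\Omega\}.
\end{align}

\subsection{Programmable Deterministic Model}
We give each node $n$ transmit levels $x$, counted from the top, and $n$ receive levels $z$, counted from the noise floor. Transmit level $(j,x)$ \emph{reaches} receive level $(i,z)$ of the next layer if $x+z-1\le n_{ij}$.

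A \emph{profile} assigns to each node $v$ a number $r_v\in\{0,\ldots,n\}$ of streams, with the same total $r\le nK$ in every layer. Node $v$ uses its transmit and receive levels $1,\ldots,r_v$. The profile is \emph{admissible} if, in every hop, the used transmit levels can be perfectly matched to used receive levels which they reach.

In the programmable deterministic (PD) model, node $j$ sends $u_{j,1},\ldots,u_{j,r_j}\in\C$, and node $i\in V_l$ receives
\begin{align}
\label{eq:pd}
w_{i,z}=\sum_{j\in V_{l-1}}\sum_{x=1}^{r_j}c_{ij,x+z-1}\,u_{j,x},\qquad z=1,\ldots,r_i .
\end{align}
Here $c_{ij,s}=0$ for $s>n_{ij}$, while $c_{ij,1},\ldots,c_{ij,n_{ij}}\in\C$ are design parameters. We call $s$ the \emph{index} of $c_{ij,s}$. The links have the form used in the lower triangular deterministic model of \cite{NM}, where the coefficients are fixed by the channel.

Let $M_l$ be the $r\times r$ matrix of \eqref{eq:pd}. Every node $v$ applies an $r_v\times r_v$ matrix to its streams, and the matrices of layer $l$ form a block diagonal matrix $G_l$. The end-to-end matrix is
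\begin{align}
\label{eq:T}
T=G_LM_LG_{L-1}\cdots G_1M_1G_0 .
\end{align}

\section{Summary of the Main Results}
\label{sec:main}
\subsection{GDoF Region of the Layered Network}
For comparison, we first recall the result for equal strengths.

\begin{theorem}[equal link strengths \cite{SA}]
Let $L\ge2$, let every layer have $K$ nodes, and let all $n_{ij}=1$. For almost all gains, $d_{11}=\cdots=d_{KK}=1$ is achievable.
\end{theorem}

To state our result, define for $A\subseteq V_0$ and $B\subseteq V_L$
\begin{align}
f(A)&=\min\{\mu(\Omega):\ \Omega_0=A,\ \Omega_L=\emptyset\},\\
g(B)&=\min\{\mu(\Omega):\ \Omega_0=V_0,\ \Omega_L=V_L\setminus B\},
\end{align}
and let
\begin{align}
\D^*=\{d\ge0:\ d(A,V_L)\le f(A),\ d(V_0,B)\le g(B)\text{ for all }A,B\}.
\end{align}

\begin{theorem}[unequal link strengths]
\label{thm:main}
Let $L\ge2\lceil2n^2\ln(nK)\rceil$. For all exponents $n_{ij}\in\{1,\ldots,n\}$ and almost all gains, the GDoF region is
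\begin{align}
\D=\D_{\rm cs}=\D^* .
\end{align}
\end{theorem}
The converse is given in Section \ref{sec:ub}, and the achievability in Sections \ref{sec:pd} and \ref{sec:gauss}.

\subsection{Required Number of Hops}
\begin{theorem}[short networks]
\label{thm:short}
Let $n\ge3$ and $K\ge2L\left(\frac{n-1}{n-2}\right)^{L-1}$. There is an $L$-hop $K$-unicast network with $K$ nodes per layer and exponents in $\{1,n-1,n\}$ such that the point $d_{11}=\cdots=d_{KK}=n-1$ lies in $\D_{\rm cs}$, whereas for almost all gains every achievable point satisfies
\begin{align}
\sum_{j=1}^Kd_{jj}\le(n-1)K-2L .
\end{align}
\end{theorem}
This theorem is proved in Section \ref{sec:ub}. Let $L^*(K,n)$ be the smallest integer such that $\D=\D_{\rm cs}$, for almost all gains, in every network of Section \ref{sec:model} with at least $L^*(K,n)$ hops. Since $\ln\frac{n-1}{n-2}\le\frac1{n-2}$, Theorem \ref{thm:short} applies to $L=\lfloor(n-2)(\ln K-2\ln\ln K)\rfloor$ for large $K$. Thus, for fixed $n\ge3$ and $K\to\infty$,
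\begin{align}
\label{eq:Lstar}
(n-2-o(1))\ln K\le L^*(K,n)\le4n^2\ln(nK)+2 .
\end{align}

\subsection{Discussion}
The bounds given by $f$ remain valid if all destinations decode jointly, and those given by $g$ remain valid if all sources encode jointly. Theorem \ref{thm:main} says that there are no further constraints.

As an example, consider $K$ parallel relay chains which interfere with each other in every hop, and let $a_j$ be the smallest exponent along chain $j$. The links inside the chains form a matching in each hop, so the point $d_{jj}=a_j$ lies in $\D_{\rm cs}$. Hence, at the depth of Theorem \ref{thm:main}, all users simultaneously obtain the GDoF they would have without cross links. This holds for any mixture of weak and strong interference.

The results do not determine the GDoF region of general networks below the depth threshold. They also leave open the exact dependence on $n$ in \eqref{eq:Lstar}, and they do not cover exponents with irrational ratios.

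\section{Upper Bounds for the Layered Network}
\label{sec:ub}
We start with the converse of Theorem \ref{thm:main}.

\begin{lemma}
For all gains, $\D\subseteq\D_{\rm cs}$.
\end{lemma}
\begin{proof}
Let $H_l$ be the channel matrix from $\Omega_{l-1}$ to $V_l\setminus\Omega_l$. The input covariance matrix of a layer has trace at most $K$. By the cut-set bound \cite{CT}, the total rate across $\Omega$ is therefore at most $\sum_l\frac12\log\det(I+KH_lH_l^T)$. By the Cauchy--Binet formula, each determinant is a weighted sum of the squared minors of $H_l$. Every squared minor is $O(P^{\mu(\Omega_{l-1},V_l\setminus\Omega_l)})$.
\end{proof}

The next lemma reduces the achievability to integer points.

\begin{lemma}
\label{lem:cuts}
Let $L>2n\ln(nK)+2$. Then $\D_{\rm cs}=\D^*$, and this region is the convex hull of its integer points. For each integer point $d$, there is an admissible profile with $r_j=\sum_id_{ij}$ at the sources and $r_i=\sum_jd_{ij}$ at the destinations.
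\end{lemma}
\begin{proof}
See Appendix \ref{app:cuts}.
\end{proof}
The assumption of Theorem \ref{thm:main} implies that of Lemma \ref{lem:cuts}, since $n,K\ge2$.

Now we construct the network of Theorem \ref{thm:short}. Let $q=n-1$ and
\begin{align}
k_0=L,\qquad k_l=\left\lfloor\frac{q\,k_{l-1}}{q-1}\right\rfloor,\quad l=1,\ldots,L-1 .
\end{align}
Then $k_0\le\cdots\le k_{L-1}\le K/2$. Choose sets $C_l\subset V_l$ with $|C_l|=k_l$. In hop $l<L$, set $n_{ij}=1$ if $j\notin C_{l-1}$ and $i\in C_l$, and $n_{ij}=n$ otherwise. In hop $L$, set all exponents to $q$. The sets $C_l$ grow slowly enough to be fully loaded, but they learn too little about the other messages to neutralize them in the last hop.

\begin{lemma}
\label{lem:genie}
In this $K$-unicast network, the point $d_{11}=\cdots=d_{KK}=q$ lies in $\D_{\rm cs}$. For almost all gains, every achievable point satisfies
\begin{align}
\label{eq:genie}
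\sum_jd_{jj}\le q(K-k_{L-1})+\sum_{l=1}^{L-1}k_l .
\end{align}
\end{lemma}
\begin{proof}
See Appendix \ref{app:genie}. The genie-aided argument is similar to those used for limited transmitter cooperation \cite{WT}.
\end{proof}

The right-hand side of \eqref{eq:genie} equals
\begin{align*}
qK-qk_0+\sum_{l=1}^{L-1}\big(qk_{l-1}-(q-1)k_l\big).
\end{align*}
Each term of the sum is a remainder modulo $q-1$, and hence at most $q-2$. Since $k_0=L$, the bound is at most $qK-2L$. This proves Theorem \ref{thm:short}.

\section{Neutralization Scheme for the PD Model}
\label{sec:pd}
In this section, we deliver every stream free of interference to a prescribed destination. The coefficients of each hop must be kept algebraically independent, since the emulation in Section \ref{sec:gauss} relies on this property. The result is the following proposition.

\begin{proposition}
\label{prop:pd}
Let $L\ge2\lceil2n^2\ln(nK)\rceil$, and fix an admissible profile with $r\ge1$ and an $r\times r$ permutation matrix $T_0$. There are coefficients $c_{ij,s}$ and matrices $G_l$ such that $T=T_0$ and, in each hop, the coefficients $c_{ij,s}$ with $1\le s\le n_{ij}$ are algebraically independent.
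\end{proposition}

\subsection{Building Blocks}
\subsubsection{Routing with a free coupling}
A \emph{coupling} of a hop is an $r\times r$ matrix whose nonzero entries lie in the rows $(i,1)$ and the columns $(j,1)$.

\begin{lemma}
\label{lem:route}
For each hop $l$, there is a permutation matrix $\Pi_l$ with the following property. For every coupling $\Phi$, the matrix $\Pi_l+\Phi$ is a limit of matrices $\Delta'M_l\Delta$, where $\Delta$ and $\Delta'$ are diagonal and $M_l$ has the form \eqref{eq:pd}.
\end{lemma}
\begin{proof}
Consider the bipartite graph on the used levels of the hop, in which each transmit level is joined to the receive levels it reaches. Label each edge with its coefficient in \eqref{eq:pd}, regarded as a variable. List the variables as $y_1,y_2,\ldots$ in order of nondecreasing index. For a perfect matching $\pi$, let $E(\pi)$ be the vector which counts how often each label occurs in $\pi$. Perfect matchings exist by admissibility. Choose $\pi$ such that $E(\pi)$ is lexicographically largest.

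We claim that $\pi$ is unique. Suppose that $E(\pi')=E(\pi)$ for some $\pi'\ne\pi$, and let $\mathcal C$ be a cycle of their symmetric difference. Switching $\pi$ and $\pi'$ along $\mathcal C$ gives two perfect matchings whose vectors add up to $2E(\pi)$. By maximality, both vectors equal $E(\pi)$. Hence $\pi$ and $\pi'$ carry the same multiset of labels on $\mathcal C$.

Let $s$ be the smallest index on $\mathcal C$. Then $\mathcal C$ has two distinct edges with the same label $c_{ij,s}$. Say they join $(j,x)$ to $(i,z)$ and $(j,x')$ to $(i,z')$, where $x<x'$ and $z>z'$. Then $(j,x)$ reaches $(i,z')$ through an edge of index $x+z'-1<s$. Deleting the two ends of this edge from $\mathcal C$ leaves paths with an even number of vertices each. The edge can therefore be completed by edges of $\mathcal C$ to a perfect matching of the vertices of $\mathcal C$. Replace $\pi$ on $\mathcal C$ by this matching. This adds a label of index less than $s$ and removes none, which contradicts maximality. The claim follows.

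Give $y_k$, and every edge with this label, the weight $\omega(y_k)=-(r+1)^{-k}$. Then $\pi$ is the unique perfect matching of minimum weight. It remains optimal if the weights of all edges outside $\pi$ are slightly decreased. By duality for the assignment problem \cite{Schrijver}, there are thus real numbers $\alpha_{i,z}$ and $\beta_{j,x}$ such that
\begin{align*}
\omega(c_{ij,x+z-1})+\alpha_{i,z}+\beta_{j,x}
\end{align*}
is zero on the edges of $\pi$ and positive on all other edges. Set $y_k=\epsilon^{\omega(y_k)}$, $\Delta'=\mathrm{diag}(\epsilon^{\alpha_{i,z}})$, and $\Delta=\mathrm{diag}(\epsilon^{\beta_{j,x}})$. As $\epsilon\downarrow0$, the matrix $\Delta'M_l\Delta$ tends to the permutation matrix $\Pi_l$ of $\pi$.

Finally, $c_{ij,1}$ is a free parameter since $n_{ij}\ge1$, and it occurs only in row $(i,1)$ and column $(j,1)$. Adding $\Phi_{(i,1),(j,1)}\,\epsilon^{-\alpha_{i,1}-\beta_{j,1}}$ to it, for all $i,j$, changes the limit to $\Pi_l+\Phi$.
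\end{proof}

\subsubsection{Coupling all pairs of streams}
\begin{lemma}
\label{lem:dense}
Consider $\ell\ge2n^2\ln(nK)$ consecutive hops, renumbered as $1,\ldots,\ell$. As the coefficients and the matrices $G_0,\ldots,G_\ell$ vary, the products $G_\ell M_\ell\cdots M_1G_0$ form a Zariski dense subset of $\C^{r\times r}$.
\end{lemma}
\begin{proof}
Diagonal factors can be absorbed into the $G_l$. By Lemma \ref{lem:route}, the closure of this set therefore contains all matrices
\begin{align}
\label{eq:limit}
G_\ell(\Pi_\ell+\Phi_\ell)G_{\ell-1}\cdots(\Pi_1+\Phi_1)G_0
\end{align}
with couplings $\Phi_l$. It suffices to find one point at which the derivative of \eqref{eq:limit} with respect to the $G_l$ and $\Phi_l$ is surjective.

Let all $\Phi_l=0$, and let every node apply a permutation. The product is then a permutation matrix $S$, and each input coordinate $a\in\{1,\ldots,r\}$ travels through the hops as a stream. Call an ordered pair $(a,b)$ \emph{coupled} if
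\begin{itemize}
\item streams $a$ and $b$ visit a common node (this includes $a=b$), or
\item in some hop, $a$ leaves on a transmit level $1$ and $b$ arrives on a receive level $1$.
\end{itemize}
In the first case an entry of some $G_l$, and in the second case an entry of some $\Phi_l$, adds stream $a$ to stream $b$. The derivative with respect to this entry is $Se_be_a^T$, where $e_a$ is the $a$th unit vector. Thus, the derivative is surjective if all pairs are coupled.

Choose the permutations at the nodes independently and uniformly. A single stream then performs a random walk: at node $v$, it picks one of the $r_v$ transmit levels uniformly and follows $\Pi_l$. Until they first share a node, two distinct streams move like two independent walks. In each hop, a walk picks transmit level $1$ with probability at least $1/n$, given its past. Let $m_b$ be the number of hops in which the walk of $b$ arrives on a receive level $1$. Conditioning on this walk in the independent model gives
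\begin{align}
\label{eq:pair}
\Pr\{(a,b)\text{ is not coupled}\}\le\mathbb E\big[(1-1/n)^{m_b}\big].
\end{align}

For $v\in V_l$ with $r_v\ge1$, let $\theta_v=\mathbb E[(1-1/n)^{m}]$, where $m$ counts the arrivals on level $1$ in hops $l+1,\ldots,\ell$ of a walk started at $v$. Let $\Theta_l=\sum_{v\in V_l}r_v\theta_v$, so that $\Theta_\ell=r$. Since $\Pi_l$ is a bijection between the used levels, and since $r_i\le n$,
\begin{align*}
\Theta_{l-1}=\sum_{i\in V_l:\,r_i\ge1}\Big(r_i-\frac1n\Big)\theta_i\le\Big(1-\frac1{n^2}\Big)\Theta_l .
\end{align*}
By \eqref{eq:pair}, the expected number of pairs which are not coupled is at most
\begin{align*}
r\Theta_0\le r^2(1-n^{-2})^\ell<(nK)^2\exp(-\ell/n^2)\le1 .
\end{align*}
Hence some choice of the permutations couples all pairs.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pd}}
Split the hops into two consecutive parts with at least $2n^2\ln(nK)$ hops each. Write the matrix $G_l$ of the common layer as a product of two block diagonal matrices, one for each part. Then $T=F_2(p_2)F_1(p_1)$, where $p_1$ and $p_2$ list the parameters of the two parts. The maps $F_1$ and $F_2$ are polynomial with integer coefficients, and their images are dense by Lemma \ref{lem:dense}. Consequently, they map algebraically independent tuples to algebraically independent tuples.

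Choose algebraically independent tuples $p_1$ and $p_2'$. The entries of $T_0F_1(p_1)^{-1}$ are algebraically independent, because they generate the same field as the entries of $F_1(p_1)$. The entries of $F_2(p_2')$ are algebraically independent as well. Hence some field automorphism $\sigma$ of $\C$ maps $F_2(p_2')$ entrywise to $T_0F_1(p_1)^{-1}$. The tuple $p_2=\sigma(p_2')$ is algebraically independent and satisfies $F_2(p_2)F_1(p_1)=T_0$. The coefficients of any one hop all belong to $p_1$ or all belong to $p_2$. This proves the proposition.

\section{GDoF Achieving Scheme}
\label{sec:gauss}
We now prove the achievability of Theorem \ref{thm:main}. By Lemma \ref{lem:cuts} and time sharing, it suffices to achieve each nonzero integer point $d\in\D_{\rm cs}$. Fix the profile given by that lemma.

For convenience, we fill each layer up to $K$ nodes with fictitious nodes which have $r_v=0$ and links of exponent one. They remain silent, and their gains serve only as auxiliary real numbers. By Fubini's theorem, it is enough to treat almost all gains of the enlarged network. Each hop now has $\kappa=K^2$ links.

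Let $T_0$ be a permutation matrix which takes $d_{ij}$ streams from source $j$ to destination $i$. Fix the coefficients and matrices given by Proposition \ref{prop:pd}. We pass to the Gaussian network through an intermediate model.

\subsection{Polynomial Network}
Fix an integer $m\ge1$ and a field $\mathbb F$. In each hop, let $\xi=(\xi_{ij})$ be $\kappa$ indeterminates. In one use of the \emph{polynomial network}, node $j$ sends a polynomial $\phi_j\in\mathbb F[\xi,t]$ of degree less than $m$ in each of these indeterminates and less than $n$ in $t$. Node $i$ receives
\begin{align}
\label{eq:poly}
\psi_i=\Big[\sum_j\xi_{ij}\,t^{-n_{ij}}\phi_j(\xi,t)\Big]_- .
\end{align}

\begin{proposition}
\label{prop:poly}
For all $m\ge1$ and $\epsilon>0$, there are positive integers $N$ and $k\ge(1-\epsilon)Nm^\kappa$ with the following property. For every sufficiently large prime $p$, a code with $N$ uses of each hop of the polynomial network over $\mathbb F_p$ delivers $k\,d_{ij}$ symbols from source $j$ to destination $i$, for all $i,j$ simultaneously.
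\end{proposition}

To prove this, let $U_D\subset\C$ be the $\Q$-span of all products of at most $D$ factors, each of which is a coefficient $c_{ij,s}$ or an entry of some $G_l$. The empty product is included. For large $D$, the function $\dim U_D$ is a polynomial in $D$, namely an affine Hilbert polynomial \cite{CLO}. It is unbounded because the coefficients are transcendental. Thus
\begin{align}
\label{eq:hilbert}
\dim U_{D-e}=(1-o(1))\dim U_D\quad\text{as }D\to\infty,\text{ for every fixed }e .
\end{align}
For a given hop, let $\gamma(t)=(\gamma_{ij}(t))$, where
\begin{align}
\gamma_{ij}(t)=\sum_{s=1}^{n_{ij}}c_{ij,s}\,t^{n_{ij}-s}.
\end{align}
The receivers will substitute $\gamma(t)$ for $\xi$. The next lemma shows that this wastes only a vanishing fraction of the signal space.

\begin{lemma}
\label{lem:cover}
For fixed $m$, there is an integer $N=(1+o(1))m^{-\kappa}\dim U_D$ with the following property. For each hop, there are $v_1,\ldots,v_N\in\C[t]$ such that every polynomial $u(t)$ with coefficients in $U_D$ can be written as
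\begin{align}
\label{eq:lift}
u(t)\equiv\sum_{\tau=1}^N\phi^{(\tau)}(\gamma(t),t)\,v_\tau(t)\pmod{t^n},
\end{align}
where the $\phi^{(\tau)}$ are inputs of the polynomial network over $\Q$ which depend $\Q$-linearly on $u$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:cover}.
\end{proof}

We first describe a code over $\Q$. Each source stream carries an element of $U_{D-2L-1}$, that is, $k=\dim U_{D-2L-1}$ rational symbols. The product \eqref{eq:T} has $2L+1$ factors, so all values which occur in the PD model lie in $U_D$.

\subsubsection*{Encoding at sources and relays}
Node $j$ applies its block of $G_l$ and obtains $u_{j,1},\ldots,u_{j,r_j}$. It forms $u_j(t)=\sum_xu_{j,x}t^{x-1}$, represents this polynomial as in \eqref{eq:lift}, and sends $\phi_j^{(\tau)}$ in use $\tau$.

\subsubsection*{Decoding at relays and destinations}
Node $i$ receives $\psi_i^{(1)},\ldots,\psi_i^{(N)}$ and computes
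\begin{align}
\label{eq:subst}
\Big[\sum_{\tau=1}^N\psi_i^{(\tau)}(\gamma(t),t)\,v_\tau(t)\Big]_-
=\Big[\sum_j\gamma_{ij}(t)\,t^{-n_{ij}}u_j(t)\Big]_- .
\end{align}
The equality holds for two reasons. The terms discarded in \eqref{eq:poly} still contain no negative power of $t$ after the substitution and the multiplication by $v_\tau$. The multiples of $t^n$ in \eqref{eq:lift} contribute no negative power either, since $n_{ij}\le n$.

The coefficient of $t^{-z}$ in \eqref{eq:subst} is exactly $w_{i,z}$ of \eqref{eq:pd}. Therefore the nodes reproduce the PD model, and the destinations recover their streams because $T=T_0$.

All operations are $\Q$-linear on the signals that can occur, and we extend them linearly to the full signal spaces. After bases are chosen, the correctness of the code is an identity between matrices with rational entries. It remains true modulo every prime which divides none of the denominators. Finally, $k/(Nm^\kappa)\to1$ as $D\to\infty$, by \eqref{eq:hilbert}. This proves Proposition \ref{prop:poly}.

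\subsection{Gaussian Network}
It remains to implement \eqref{eq:poly} over $\mathbb F_p$ with one use of a Gaussian hop. Let $\nu=(m+1)^\kappa$. We use the theorem of Kleinbock and Margulis that nondegenerate manifolds are extremal, applied to the nonconstant monomials in the gains.

\begin{lemma}[\cite{KM}]
\label{lem:km}
For almost all $h\in\mathbb R^\kappa$ and every $m$, there is $\delta>0$ such that $|F(h)|\ge\delta H^{-\nu}$ for every $H\ge1$ and every nonzero $F\in\mathbb Z[\xi]$ of degree at most $m$ in each variable whose coefficients are at most $H$ in absolute value.
\end{lemma}

Assume that the gains $h=(h_{ij})$ of every hop have this property. Let $Q=\sqrt P$. By Bertrand's postulate, for large $P$ there is a prime $p$ with
\begin{align}
\label{eq:p}
p^{\nu+2}\le Q\le(2p)^{\nu+2}.
\end{align}
The positive constants $\beta$, $C$, and $\delta'$ below do not depend on $P$.

\subsubsection*{Modulation}
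Node $j$ represents the coefficients of $\phi_j$ by integers in $\{0,\ldots,p-1\}$ and sends
\begin{align}
X_j=\frac\beta p\,\phi_j(h,Q^{-1}),
\end{align}
where $\beta$ is small enough to ensure $|X_j|\le1$.

\subsubsection*{Demodulation}
Fix a receiver $i$, and expand $\sum_j\xi_{ij}t^{-n_{ij}}\phi_j=\sum_{z=-n}^{n}F_z(\xi)t^{-z}$ over the integers. Each $F_z$ has degree at most $m$ in each variable and coefficients in $[0,Kp]$. The received signal is
\begin{align}
Y_i=\frac\beta p\sum_{z=-n}^nF_z(h)\,Q^z+Z_i .
\end{align}
Consider two input tuples which give different values of $(F_1,\ldots,F_n)$, and let $z\ge1$ be the largest position at which they differ. By Lemma \ref{lem:km} and \eqref{eq:p}, for large $P$ the two noiseless outputs differ by at least
\begin{align*}
\frac\beta p\,Q^z\Big(\delta(Kp)^{-\nu}-\frac{Cp}{Q}\Big)\ge\beta p\Big(\delta K^{-\nu}-\frac Cp\Big)\ge\delta'p .
\end{align*}
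Thus, the noiseless output nearest to $Y_i$ determines $F_1,\ldots,F_n$ correctly whenever $|Z_i|<\delta'p/2$. Reducing these polynomials modulo $p$ gives $\psi_i$.

\subsubsection*{Achievable GDoF}
Fix $m$ and $\epsilon$, and run the code of Proposition \ref{prop:poly} in consecutive blocks of $N$ channel uses. Each relay layer works with a delay of one block, which is negligible over many blocks. Since $N$ does not depend on $P$, the probability that a given block of data suffers a demodulation error anywhere in the network is at most some $\eta(P)$, with $\eta(P)\to0$.

With independent uniform inputs, message $W_{ij}$ sees a channel which is memoryless across blocks. By Fano's inequality, its mutual information is at least $(1-\eta(P))k\,d_{ij}\log p-1$ per block. Independent random outer codes achieve these rates simultaneously. By \eqref{eq:p}, the resulting GDoF are at least
\begin{align*}
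\frac{k\,d_{ij}}{N(\nu+2)}\ge(1-\epsilon)\frac{m^\kappa}{(m+1)^\kappa+2}\,d_{ij}.
\end{align*}
Letting $\epsilon\to0$ and $m\to\infty$ shows that $d\in\D$. This completes the proof of Theorem \ref{thm:main}.

\appendices
\section{Structure of the Cut-Set Region (Lemma \ref{lem:cuts})}
\label{app:cuts}
\subsection{Proof of $\D_{\rm cs}=\D^*$}
The inclusion $\D_{\rm cs}\subseteq\D^*$ holds by definition. For the reverse inclusion, it suffices to show that every cut satisfies
\begin{align}
\label{eq:minfg}
\mu(\Omega)\ge\min\{f(\Omega_0),\,g(V_L\setminus\Omega_L)\}.
\end{align}
Suppose that $\Omega$ violates \eqref{eq:minfg}. Let $\mu_l=\mu(\Omega_{l-1},V_l\setminus\Omega_l)$, $a_l=\mu_1+\cdots+\mu_l$, and $b_l=\mu_l+\cdots+\mu_L$.

Replacing $\Omega_l,\ldots,\Omega_L$ by empty sets gives $f(\Omega_0)\le\mu(\Omega)-b_l+n|\Omega_{l-1}|$. Replacing $\Omega_0,\ldots,\Omega_{l-1}$ by the full layers gives $g(V_L\setminus\Omega_L)\le\mu(\Omega)-a_l+n|V_l\setminus\Omega_l|$. Hence
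\begin{align*}
b_l<n|\Omega_{l-1}|,\qquad a_l<n|V_l\setminus\Omega_l| .
\end{align*}
Since all exponents are at least one,
\begin{align}
\label{eq:growth}
\mu_l\ge\min\{|\Omega_{l-1}|,|V_l\setminus\Omega_l|\}>\frac1n\min\{a_l,b_l\}.
\end{align}
In particular, $\mu_l\ge1$ for all $l$. Moreover, $\mu(\Omega)=b_1<nK$, so all $a_l$ and $b_l$ lie in $[1,nK]$.

The hops with $a_l\le b_l$ form an initial segment $1,\ldots,l_0$. On this segment, \eqref{eq:growth} gives $a_{l-1}<(1-1/n)a_l$, so $l_0\le1+n\ln(nK)$. On the remaining hops it gives $b_{l+1}<(1-1/n)b_l$, so $L-l_0\le1+n\ln(nK)$. This contradicts the assumption on $L$.

\subsection{Integer Points and Profiles}
Construct a directed graph $\mathcal G$ whose vertices are the nodes and all their levels. Each node has an arc of capacity one to each of its transmit levels, and an arc of capacity one from each of its receive levels. Each transmit level has an arc of infinite capacity to each receive level it reaches.

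For $A\subseteq V_{l-1}$ and $B\subseteq V_l$, the smallest number of levels which cover all arcs from the levels of $A$ to the levels of $B$ is $\mu(A,B)$. Indeed, a link contains $n_{ij}$ disjoint arcs, namely those with $x+z-1=n_{ij}$, so at least $\mu(A,B)$ levels are needed. Conversely, Egerv\'ary's theorem \cite{Schrijver} gives nonnegative integers $\alpha_j$ $(j\in A)$ and $\beta_i$ $(i\in B)$ with total $\mu(A,B)$ and $\alpha_j+\beta_i\ge n_{ij}$. The levels $(j,x)$ with $x\le\alpha_j$ and $(i,z)$ with $z\le\beta_i$ form a cover. Therefore, among the cuts of $\mathcal G$ which have exactly the nodes of $\Omega$ on the source side, the smallest capacity is $\mu(\Omega)$.

By the max-flow min-cut theorem, the constraints $d(A,V_L)\le f(A)$ hold if and only if $\mathcal G$ has a flow from $V_0$ to $V_L$ in which each source $j$ emits $\sum_id_{ij}$. Likewise, the constraints $d(V_0,B)\le g(B)$ hold if and only if there is a flow in which each destination $i$ absorbs $\sum_jd_{ij}$.

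Take two copies of $\mathcal G$ and a root vertex. Add arcs of infinite capacity from the root to the sources of the first copy, from each destination $i$ of the first copy to each source $j$ of the second copy, and from the destinations of the second copy to the root. Then $\D^*$ is the projection of the circulation polytope of this graph onto the arcs between the two copies. The capacities are integers, so this polytope has integer vertices \cite{Schrijver}. Hence $\D^*$ is the convex hull of its integer points.

Finally, let $d\in\D_{\rm cs}$ be an integer point with total $r$. Every cut satisfies
\begin{align*}
d(V_0\setminus\Omega_0,V_L)+\mu(\Omega)+d(V_0,\Omega_L)\ge r .
\end{align*}
Thus $\mathcal G$ has an integer flow with supplies $\sum_id_{ij}$ and demands $\sum_jd_{ij}$. Let $r_v$ be the flow through node $v$. In each hop, the flow defines a perfect matching between the levels it occupies. Renumber the occupied transmit levels of each node $v$ as $1,\ldots,r_v$ in increasing order, and do the same for its receive levels. No level number increases, so each matched pair still satisfies $x+z-1\le n_{ij}$. The profile is therefore admissible.

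\section{Proof of the Bounds for Short Networks (Lemma \ref{lem:genie})}
\label{app:genie}
\subsection{The Cut-Set Region}
We first show that, for $l<L$, $A\subseteq V_{l-1}$, and $B\subseteq V_l$,
\begin{align}
\label{eq:hall}
\mu(A,B)\ge q(|A|+|B|-K).
\end{align}
Let $a=|A|+|B|-K$ and $b=\min\{|A|,|B|\}\ge a$. The links of exponent $n$ are those which start in $C_{l-1}$ or end outside $C_l$. By K\"onig's theorem, they contain a matching between $A$ and $B$ of size
\begin{align*}
s=\min\{b,\ |A\cap C_{l-1}|+|B\setminus C_l|\}.
\end{align*}
Completing it to a matching of size $b$ gives $\mu(A,B)\ge b+qs$. This proves \eqref{eq:hall} if $s\ge a$. Otherwise $s=a-e$, where
\begin{align*}
e=|A\setminus C_{l-1}|+|B\cap C_l|-K\le k_l-k_{l-1}\le\frac{k_{l-1}}{q-1}.
\end{align*}
The expression for $e$ also yields $|B|\ge k_{l-1}+e$ and $|A|\ge K-k_l+e\ge k_{l-1}+e$. Hence $b\ge qe$, and \eqref{eq:hall} follows again.

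By \eqref{eq:hall}, the first $L-1$ hops contribute at least $q(|\Omega_0|-|\Omega_{L-1}|)$ to $\mu(\Omega)$, and their contribution is nonnegative. The last hop contributes $q\min\{|\Omega_{L-1}|,K-|\Omega_L|\}$. Therefore $\mu(\Omega)\ge q\min\{|\Omega_0|,K-|\Omega_L|\}$. This is at least $q$ times the number of sessions separated by $\Omega$, as required.

\subsection{Proof of \eqref{eq:genie}}
Consider a code of length $N$, which we may take to be deterministic. All signals below are sequences of length $N$. Let $W$ denote the messages of the sources in $C_0$, and $W'$ the remaining messages. Choose $K-k_{L-1}\ge k_0$ destinations which include those of $W$. Let $Y$ be their outputs, and let $Y'$ be the outputs of the other destinations. The genie signal $S$ consists of
\begin{align*}
S_i=\sum_{j\in V_{l-1}\setminus C_{l-1}}h_{ij}\sqrt P\,X_j+Z_i,\qquad i\in C_l,\quad l=1,\ldots,L-1 .
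\end{align*}
Let $R_\Sigma$ be the sum-rate. By Fano's inequality and the chain rule,
\begin{align}
N(R_\Sigma-\epsilon_N)&\le I(W;Y)+I(W';Y,S,Y'\mid W)\notag\\
&=h(Y)+h(S\mid Y,W)+h(Y'\mid Y,S,W)-h(Y,S,Y'\mid W,W'),\label{eq:fano}
\end{align}
where $\epsilon_N\to0$. The power constraints give
\begin{align*}
h(Y)+h(S\mid Y,W)\le\frac N2\Big(q(K-k_{L-1})+\sum_{l=1}^{L-1}k_l\Big)\log P+N\cdot O(1).
\end{align*}

By induction on $l$, the pair $(W,S)$ determines the signals sent by $C_0,\ldots,C_{L-1}$. Let $H$ and $H'$ be the matrices of the gains $h_{ij}$ from $V_{L-1}\setminus C_{L-1}$ to the two groups of destinations. The matrix $H$ is square, and it is invertible for almost all gains. All exponents of the last hop are equal, so in each channel use $Y'-H'H^{-1}Y$ is a function of the signals of $C_{L-1}$ plus a noise whose covariance does not depend on $P$. Thus $h(Y'\mid Y,S,W)\le N\cdot O(1)$.

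For the last entropy in \eqref{eq:fano}, apply the chain rule over time and condition each term on the current inputs of all nodes. Only independent $\mathcal N(0,1)$ noises remain, so this entropy is nonnegative. Dividing \eqref{eq:fano} by $\frac N2\log P$, and letting $N\to\infty$ and then $P\to\infty$, gives \eqref{eq:genie}.

\section{Proof of Lemma \ref{lem:cover}}
\label{app:cover}
Fix a hop and let $\lambda=\gamma(0)=(c_{ij,n_{ij}})$. By Proposition \ref{prop:pd}, $\Q[\lambda]$ is a polynomial ring in $\kappa$ variables. Let $U'=U_{D-\kappa m}$. The $\Q[\lambda]$-submodule of $\C$ generated by $U'$ is finitely generated and torsion-free, so it embeds into a free module of finite rank. Fix such an embedding and a monomial order on the free module.

The nonzero elements of $U'$ have exactly $\dim U'$ distinct leading monomials. By the pigeonhole principle, $N_0=\lceil m^{-\kappa}\dim U'\rceil$ of these have exponent vectors which are all congruent modulo $m$. Choose $v_1,\ldots,v_{N_0}\in U'$ with these leading monomials. The elements
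\begin{align*}
\lambda^{e}v_\tau,\qquad e\in\{0,\ldots,m-1\}^\kappa,\quad\tau\le N_0,
\end{align*}
have distinct leading monomials, and hence are linearly independent over $\Q$.

Now consider the polynomials $t^a\gamma(t)^ev_\tau$ modulo $t^n$, for $0\le a<n$ and the same $e$ and $\tau$. Their coefficients lie in $U_D$. They are linearly independent over $\Q$, as is seen by comparing the lowest power of $t$ in a linear relation. Their number is $nm^\kappa N_0\ge n\dim U'$.

The polynomials modulo $t^n$ with coefficients in $U_D$ form a space of dimension $n\dim U_D$. Hence at most $n(\dim U_D-\dim U')$ further polynomials complete this family to a spanning set. We append them to the list $v_1,\ldots,v_{N_0}$ and pad it with zeros to the length
\begin{align*}
N=\lceil m^{-\kappa}\dim U'\rceil+n(\dim U_D-\dim U').
\end{align*}
This number is the same for all hops, and $N=(1+o(1))m^{-\kappa}\dim U_D$ by \eqref{eq:hilbert}. Every $u$ now has a representation \eqref{eq:lift}. Choosing one for each element of a basis makes the representation linear in $u$.

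\end{document}
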